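\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\X}{\bm{X}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\V}{\bm{V}}
\newcommand{\W}{\bm{W}}
\newcommand{\e}{\bm{e}}
\newcommand{\m}{\bm{m}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\Om}{\bm{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\mathring H^1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
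\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Immersed filaments via the balance laws]{Immersed elastic filaments via the balance laws: a short proof of global well-posedness and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albritton and Ohm proved global well-posedness and convergence to equilibrium for an inextensible elastic curve subject to resistive force theory, and a conditional version of this result for a Kirchhoff rod. We give one short argument for curves and rods, closed or with free ends. It requires no bound on the curvature, so the result for rods becomes unconditional. Solutions are limits of an ordinary differential equation in the energy space. Convergence follows by shooting from the classical {\L}ojasiewicz inequality in six variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

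\section{Introduction}
We revisit the theory of Albritton and Ohm \cite{AO} for an elastic filament relaxing in a viscous fluid. Its centerline is a unit-speed curve $\X(\cdot,t):I\to\R^3$, where $I=[0,1]$ (free ends) or $I=\T=\R/\mathbb Z$ (closed loop). We write
\[
\bt=\X_s\,,\qquad \bb=\bt\times\bt_s\,.
\]

\subsubsection*{Curve evolutions}
With drag anisotropy $\gamma\ge0$ and an unknown tension $\lambda$, the filament moves by
\begin{equation}\label{eq:curve}
\X_t=-(\bI+\gamma\,\bt\otimes\bt)\Z_s\,,\qquad \Z=\bt_{ss}-\lambda\bt-\eta k\bb\,,\qquad |\bt|=1\,,
\end{equation}
with $\bt_s=\Z=0$ at free ends. Here $k$ is the twist, called $\kappa_3$ in \cite{AO}, and $\eta\ge0$ is the twist modulus. When $\eta=0$ the twist is absent, and \eqref{eq:curve} is classical elastohydrodynamics. An \emph{energy solution} is then a solution with
\[
\X\in H^1_tL^2_s\cap L^2_tH^4_s\subset C_tH^2_s\,,\qquad \lambda\in L^2_tH^1_s\,.
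\]
Unless stated otherwise, space-time norms are taken on bounded intervals $[0,T]$.

\begin{theorem}\label{thm:curve}
Let $\eta=0$. Each unit-speed $\X^{\rm in}\in H^2(I)$ generates a unique global energy solution. The solution map is Lipschitz on bounded sets from $H^2$ to $C_tH^2_s\cap L^2_tH^4_s$. As $t\to\infty$, the solution converges in $H^4$ to an Euler elastica, that is, to a curve with $\Z_s=0$.
\end{theorem}

This is \cite[Theorem 1.1]{AO}.

\subsubsection*{Rod evolutions}
When $\eta>0$, equation \eqref{eq:curve} is coupled to
\begin{equation}\label{eq:twist}
k_t=\bt_t\cdot\bb+\frac\eta\alpha k_{ss}\,,
\end{equation}
with $k=0$ at free ends. The constant $\alpha>0$ measures rotational friction. The energy is
\[
E=\frac12\int_I\big(|\bt_s|^2+\eta k^2\big)\,ds\,.
\]
We call $(\X^{\rm in},k^{\rm in})\in H^4\times H^1$ \emph{regular data} if $|\X^{\rm in}_s|=1$ and $\X^{\rm in}_{ss}$, $\X^{\rm in}_{sss}$, $k^{\rm in}$ vanish at free ends. A \emph{strong solution} is a solution with
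\[
\X\in L^\infty_tH^4_s\cap H^1_tH^2_s\,,\qquad k\in L^\infty_tH^1_s\cap L^2_tH^2_s\cap H^1_tL^2_s\,,\qquad \lambda\in L^2_tH^1_s\,.
\]

\begin{theorem}\label{thm:rod}
Let $\eta,\alpha>0$, and let $(\X^{\rm in},k^{\rm in})$ be regular data.
\begin{enumerate}
\item[(i)] There is a unique global strong solution of \eqref{eq:curve}--\eqref{eq:twist}.
\item[(ii)] As $t\to\infty$, $(\X,k)$ converges in $H^4\times H^1$ to a rod equilibrium, that is, to a state with $\Z_s=0$ and $k_s=0$. The material frame converges in $H^2$.
\item[(iii)] The curvature satisfies $\lim_{t\to\infty}\norm{\X_{ss}}_{L^\infty}^2\le(9+4\sqrt\eta)(E^{\rm in})^2$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.3]{AO}, the solution is continued only while $\norm{\X_{ss}}^2_{L^\infty}<1/\alpha$, and convergence is proved under the hypothesis
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\norm{\X_{ss}}_{L^\infty}^2<1/\alpha\,.
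\end{equation}
Parts (i) and (ii) remove both restrictions, confirming the expectation of \cite[Section 7.2]{AO}. The last assertion of that theorem is that \eqref{eq:limsup} holds whenever
\[
M:=\norm{\X^{\rm in}_{ss}}_{H^2}+\norm{k^{\rm in}}_{H^1}\le\frac1{C_1}\log\frac1{C_2\alpha}\,.
\]
Since $E^{\rm in}\le\frac12(1+\eta)M^2$ and $M^4<24e^M$, part (iii) gives this with $C_1=1$ and $C_2=6(9+4\sqrt\eta)(1+\eta)^2$. In fact, $M\le c(\eta)\alpha^{-1/4}$ suffices.

\begin{remark}
The strong solutions of \cite[Definition 5.1]{AO} are also required to satisfy the curvature bound, $\lambda\in L^2_tH^2_s$, and $\X\in L^2_tH^6_s$. We neither need nor track the curvature bound at finite times. The other two properties are settled in Proposition \ref{prop:reg}. The first always holds. The second holds away from $t=0$, and up to $t=0$ if $k^{\rm in}\in H^2$. For general $k^{\rm in}\in H^1$ it is false up to $t=0$, so the definition in \cite{AO} needs this small correction.
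\end{remark}

\subsubsection*{The method}
The proofs in \cite{AO} use two contraction arguments, elliptic estimates for the tension, a hyperviscous approximation, and {\L}ojasiewicz--Simon inequalities on two Hilbert manifolds. We replace these with three observations.

First, the balance of force and moment is a first-order system in $s$. It gives all the spatial regularity we need, and it is stable under weak convergence. Second, adding internal friction turns the flow into an ODE in $H^2\times L^2$. One differentiation in time then gives the only higher-order estimate required. Third, a rod with small dissipation is close to an exact solution of Kirchhoff's static ODE. Up to rigid motions these solutions form a six-parameter analytic family, and this reduces convergence to finite dimensions.

\subsection{Additional literature}

\subsubsection*{Inextensible flows}
For $\gamma=\eta=0$, closed loops were treated by Koiso \cite{Koiso} and planar open curves by Oelz \cite{Oelz}. Working with $\Z$ and treating its mean separately is Koiso's idea. The inequality between energy and dissipation for free ends is due to Oelz. From \cite{AO} we take the energy identity, the use of a relative energy for uniqueness, and the idea of differentiating the dissipation and closing Gr\"onwall's inequality through its integrability in time. No result of these papers is assumed. The time-periodic and $\alpha=0$ problems of \cite{AO} are not considered here. For recent work with nonlocal hydrodynamics, see \cite{Ohm,Zhou}.

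\subsubsection*{Approximation}
Planar solutions are obtained from an ODE model of rigid links in \cite{MALL}. Our regularization is of pseudoparabolic type \cite{ST}, and is related to the Sobolev gradient flows in \cite{BR,OS}. Taking a cross product to make the equation weakly continuous is a device from harmonic maps into spheres \cite{Chen,Shatah}.

\subsubsection*{Equilibria and convergence}
The balance laws and the static ODE are classical \cite{Antman,LS}. The passage from a gradient inequality to finite length is due to {\L}ojasiewicz \cite{Loj}, and Simon \cite{Simon} extended it to PDEs by a Lyapunov--Schmidt reduction. Here the initial value problem in $s$ takes the place of that reduction.

\section{The balance laws}

We write $\norm\cdot$ for the $L^2(I)$ norm and $\int$ for $\int_I ds$. The space $\Ho$ is $H^1_0(0,1)$ for free ends and $H^1(\T)$ for closed loops. Constants $C$ depend only on $\gamma$, $\eta$ and an upper bound for the energy. Constants $K$ may also depend on $\alpha$ and on the data or solutions under discussion. When $\eta=0$, we set $k=0$ and discard every evolution equation for $k$. Let
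\[
A=(\bI+\gamma\,\bt\otimes\bt)^{-1}=\bI-\tfrac{\gamma}{1+\gamma}\,\bt\otimes\bt\,,\qquad P=\bI-\bt\otimes\bt\,.
\]
We use that $H^1$ is an algebra, and the interpolation inequalities
\begin{equation}\label{eq:interp}
\begin{gathered}
\norm f_{H^1}\lesssim\norm f^{1/2}\norm f_{H^2}^{1/2}\,,\qquad
\norm f_{L^\infty}\lesssim\norm f^{3/4}\norm f_{H^2}^{1/4}\,,\\
\norm{f_s}_{L^\infty}\lesssim\norm f^{1/4}\norm f_{H^2}^{3/4}\,.
\end{gathered}
\end{equation}
The first two, with the product rule and Young's inequality, give for every $\theta>0$
\begin{equation}\label{eq:product}
\norm{fg}_{H^1}\le\theta\big(\norm f_{H^2}\norm g+\norm f\norm g_{H^2}\big)+C_\theta\norm f\norm g\,.
\end{equation}

\subsection{Force and moment}

\begin{lemma}\label{lem:force}
Let $\X\in H^2$ have unit speed. If $I=\T$, then $\int P\ge\norm{\bt_s}^{-2}\,\bI$. For either choice of $I$, every $\Z\in\Ho$ satisfies
\[
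\norm\Z_{H^1}\le C\Big(\norm{\Z_s}+\Big|\int P\Z\Big|\Big)\,.
\]
\end{lemma}

\begin{proof}
For free ends this is Poincar\'e's inequality. On $\T$ the tangent has mean zero, so $\Lambda:=\norm{\bt_s}^2\ge4\pi^2$. For a unit vector $\bc$, the function $\bt\cdot\bc$ vanishes at some $s_0$, and hence $(\bt\cdot\bc)^2\le\Lambda|s-s_0|$. Therefore
\[
\int P\bc\cdot\bc=\int\big(1-(\bt\cdot\bc)^2\big)\ge2\int_0^{1/\Lambda}(1-\Lambda r)\,dr=\frac1\Lambda\,.
\]
It follows that the mean of $\Z$ has length at most $\Lambda(|\int P\Z|+\norm{\Z_s})$.
\end{proof}

Introduce the moment and the spin
\[
\m=\bb+\eta k\bt\,,\qquad\omega=\frac\eta\alpha k_s\,.
\]
Since $\bt\times\bb=-\bt_s$, every solution satisfies the balance laws
\begin{equation}\label{eq:balance}
\Z_s=-A\X_t\,,\qquad\m_s=\bt\times\Z+\alpha\omega\bt\,,\qquad k_t=\omega_s+\bt_t\cdot\bb\,,
\end{equation}
with $\Z,\m\in\Ho$. Conversely, the moment balance encodes the formulas for $\Z$ and $\omega$.

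\begin{lemma}\label{lem:static}
Let $\X\in H^2$ have unit speed, and let $k,\omega\in L^2$. Suppose that $\Z$ and $\m=\bb+\eta k\bt$ belong to $\Ho$, and that $\m_s=\bt\times\Z+\alpha\omega\bt$. Then $\bt_s,\eta k\in\Ho$, $\alpha\omega=\eta k_s$, and
\begin{equation}\label{eq:tau}
\bt_{ss}=P\Z-|\bt_s|^2\bt+\eta k\bb\,.
\end{equation}
Thus $\Z$ has the form in \eqref{eq:curve}, with $\lambda=-\bt\cdot\Z-|\bt_s|^2\in\Ho$. Moreover,
\begin{equation}\label{eq:static}
\norm\bt_{H^3}+\norm\Z_{H^1}+\norm\lambda_{H^1}\le C\big(1+\norm{\Z_s}+\eta^2\norm{k_s}^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Both $\bt_s=\m\times\bt$ and $\eta k=\m\cdot\bt$ lie in $\Ho$. Differentiating them gives \eqref{eq:tau} and $\eta k_s=\alpha\omega$. The right-hand side of \eqref{eq:tau} is in $\Ho$, so $\bt\in H^3$. Integrating \eqref{eq:tau} gives
\begin{equation}\label{eq:mean}
\int P\Z=\int\big(|\bt_s|^2\bt-\eta k\bb\big)\,,\qquad\text{so}\qquad\Big|\int P\Z\Big|\le(2+\sqrt\eta)E\,.
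\end{equation}
Lemma \ref{lem:force} now bounds $\Z$. By \eqref{eq:interp} and \eqref{eq:product},
\[
\norm{|\bt_s|^2}_{H^1}+\norm{\eta k\bb}_{H^1}\le\theta\norm\bt_{H^3}+C_\theta\big(1+\norm{\eta k}_{H^1}^2\big)\,.
\]
Insert this in \eqref{eq:tau} and in the formula for $\lambda$, and take $\theta$ small.
\end{proof}

Estimate \eqref{eq:static} is superlinear in $k_s$. This does no harm below, and accepting it is what lets us dispense with a curvature bound.

\subsection{Energy balance}
For an energy or strong solution and almost every $t$,
\begin{equation}\label{eq:nowork}
\int\X_t\cdot(h\bt)_s=0\qquad\text{for all }h\in\Ho\,.
\end{equation}
Indeed, $|\bt|=1$ gives $\int(\X(t+r)-\X(t))\cdot\big(h\bt(t+r)+h\bt(t)\big)_s=0$. Divide by $r$ and let $r\to0$, using $\bt\in C_tH^1_s$. Substituting \eqref{eq:curve} in \eqref{eq:nowork} gives the tension equation of \cite{AO}, which we will not need.

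Since $\X_{ss}$ and $\X_{sss}$ vanish at free ends, the chain rule for the self-adjoint operator $\partial_s^4$ gives $\frac12\frac d{dt}\norm{\X_{ss}}^2=\int\X_t\cdot(\Z+\lambda\bt+\eta k\bb)_s$. The tension drops out by \eqref{eq:nowork}. The last term cancels when we add \eqref{eq:twist} tested with $\eta k$. Hence
\begin{equation}\label{eq:energy}
\frac{dE}{dt}=-D\,,\qquad D=\int A\X_t\cdot\X_t+\alpha\norm\omega^2\,.
\end{equation}

\section{Global well-posedness}

\subsection{Regularization by internal friction}
Fix $0<\eps\le1$. Given $(\X,k)\in H^2\times L^2$ with $|\bt|=1$, we seek $\V\in H^2$, $\lambda\in(H^1)^*$ and $\omega\in H^1$ such that $\bt\cdot\V_s=0$ and
\begin{align}
\int\Big(A\V\cdot\bphi+(\bt_s+\eps\V_{ss})\cdot\bphi_{ss}+\eta k\bb\cdot\bphi_s\Big)+\langle\lambda,\bt\cdot\bphi_s\rangle&=0\quad\text{for all }\bphi\in H^2\,,\label{eq:regV}\\
\int\Big(\alpha\omega\psi+(\eta k+\eps\omega_s)\psi_s\Big)&=0\quad\text{for all }\psi\in H^1\,.\label{eq:regw}
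\end{align}
At free ends, no boundary conditions are imposed on the unknowns or the test functions.

The Lax--Milgram theorem determines $\omega$. Applied on the kernel of $B:\bphi\mapsto\bt\cdot\bphi_s$, it also determines $\V$. The map $B:H^2\to H^1$ is onto: to solve $B\bphi=f$, take $\bphi_s=f\bt-P\bc$, where $\bc=0$ for free ends and $\bc=(\int P)^{-1}\int f\bt$ on $\T$. So there is a unique multiplier $\lambda$.

The same argument shows that the linear operator acting on $(\V,\lambda)$, constraint included, is an isomorphism $H^2\times(H^1)^*\to(H^2)^*\times H^1$. With the second formula for $A$, it is polynomial in $\X\in H^2$. It therefore stays invertible near the set of unit-speed curves, and there $(\V,\lambda,\omega)$ is a smooth function of $(\X,k)$. Thus
\begin{equation}\label{eq:ode}
\X_t=\V\,,\qquad k_t=\omega_s+\V_s\cdot\bb
\end{equation}
is a smooth ODE on an open subset of $H^2\times L^2$. It preserves $|\bt|=1$ because $\bt\cdot\V_s=0$. Taking $(\bphi,\psi)=(\V,\omega)$ gives
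\begin{equation}\label{eq:regenergy}
\frac{dE}{dt}=-D_\eps\,,\qquad D_\eps=\int A\V\cdot\V+\alpha\norm\omega^2+\eps\norm{\V_{ss}}^2+\eps\norm{\omega_s}^2\,.
\end{equation}
For fixed $\eps$, this makes $(\X_t,k_t)$ square integrable in time with values in $H^2\times L^2$. The solution of \eqref{eq:ode} thus has a limit at any finite time, and so it is global.

\subsection{Propagation estimates}
Define the force $\Z\in(H^1)^*$ by
\begin{equation}\label{eq:regZ}
\langle\Z,\bz\rangle=-\int\Big((\bt_s+\eps\V_{ss})\cdot\bz_s+\eta k\bb\cdot\bz\Big)-\langle\lambda,\bt\cdot\bz\rangle\,.
\end{equation}

\begin{proposition}\label{prop:prop}
Along \eqref{eq:ode} we have $\Z\in\Ho$ and $\Z_s=-A\V$. Uniformly in $\eps$,
\begin{gather}
\norm\Z_{H^1}\le C(1+\norm\V)\,,\label{eq:Zbound}\\
\frac{dD_\eps}{dt}+\norm{\V_{ss}}^2+\eta\norm{k_t}^2\le C(1+D_\eps)D_\eps\,.\label{eq:prop}
\end{gather}
\end{proposition}

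\begin{proof}
Put $v=\norm\V$ and $n=\norm\V_{H^2}$.

\textbf{1. Force and tension.} Equation \eqref{eq:regV} says that $\int A\V\cdot\bphi=\langle\Z,\bphi_s\rangle$ for all $\bphi\in H^2$. Constant $\bphi$ give $\int A\V=0$. Then $\Z=-\int_0^sA\V$ for free ends, and the same holds up to a constant on $\T$. This proves the first claim.

Taking $\bphi=\V$ in \eqref{eq:regV} gives $\eps n^2\le Cn$, so $\norm{\bt_s+\eps\V_{ss}}\le C$. The choice $\bz=P\bc$ in \eqref{eq:regZ}, with $\bc$ constant, now gives $|\int P\Z|\le C$. Lemma \ref{lem:force} yields \eqref{eq:Zbound}. The choice $\bz=f\bt$ then gives
\begin{equation}\label{eq:lambda}
|\langle\lambda,f\rangle|\le C\big(v\norm f_{L^1}+\norm f_{H^1}\big)\,.
\end{equation}

\textbf{2. Dissipation.} Differentiate \eqref{eq:regV} and \eqref{eq:regw} in time, then set $(\bphi,\psi)=(\V,\omega)$ and add. The term with $\lambda_t$ vanishes because $\bt\cdot\V_s=0$. The two terms with $k_t$ combine, by \eqref{eq:ode}, to $\eta\norm{k_t}^2$. We obtain
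\[
\frac12\frac{dD_\eps}{dt}+\norm{\V_{ss}}^2+\eta\norm{k_t}^2
=-\frac12\int A_t\V\cdot\V-\eta\int k\,(\bt\times\V_{ss})\cdot\V_s-\langle\lambda,|\V_s|^2\rangle\,.
\]
By \eqref{eq:lambda} and \eqref{eq:interp}, the right-hand side is at most
\[
C\big(v^2\norm{\V_s}_{L^\infty}+n\norm{\V_s}_{L^\infty}+v\norm{\V_s}^2\big)\le C\big(v^2n+v^{1/4}n^{7/4}\big)\,.
\]
Since $n\lesssim v+\norm{\V_{ss}}$, Young's inequality bounds this by $\frac12\norm{\V_{ss}}^2+C(v^2+v^4)$. As $v^2\le CD_\eps$, we have \eqref{eq:prop}.
\end{proof}

Because $\int_0^\infty D_\eps\,dt\le E^{\rm in}$, Gr\"onwall's inequality gives $D_\eps(t)\le CD_\eps(t')$ for $0\le t-t'\le1$. Integrating in $t'$, we find that $D_\eps\le C$ for $t\ge1$ and that
\begin{equation}\label{eq:smoothing}
tD_\eps(t)+CE(t)\le CE^{\rm in}\qquad(0<t\le1)\,,
\end{equation}
with the same $C$ on both sides. For regular data we may integrate by parts at $t=0$:
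\[
D_\eps(0)=-\frac{dE}{dt}(0)=-\int\V\cdot(\bt_{ss}-\eta k\bb)_s+\eta\int k_s\omega\le K\sqrt{D_\eps(0)}\,.
\]
Hence, for regular data, \eqref{eq:prop} gives the $\eps$-independent bound
\begin{equation}\label{eq:strong}
\sup_{t\ge0}D_\eps+\int_0^\infty\big(\norm{\V_{ss}}^2+\eta\norm{k_t}^2\big)\,dt\le K\,.
\end{equation}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
The data of Theorem \ref{thm:curve} generate a global energy solution, and regular data generate a global strong solution. These solutions satisfy $tD(t)\le C(E^{\rm in}-E(t))$ for almost every $t\in(0,1)$.
\end{proposition}

\begin{proof}
Let $\Om\in H^1(I;\R^3)$. Take $\bz=\Om\times\bt$ in \eqref{eq:regZ} and $\psi=\Om\cdot\bt$ in \eqref{eq:regw}. Since $\bt_s\cdot\bz_s=\bb\cdot\Om_s$ and $\bb\cdot\bz=-\Om\cdot\bt_s$, the two identities combine to
\begin{equation}\label{eq:weakmoment}
\int\Big(\m\cdot\Om_s+(\bt\times\Z+\alpha\omega\bt)\cdot\Om\Big)=-\eps\int\big(\V_{ss}\cdot\bz_s+\omega_s\psi_s\big)\,.
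\end{equation}
The right-hand side is bounded by $C\sqrt{\eps D_\eps}\,\norm\Om_{H^1}$.

We now mark the solution of \eqref{eq:ode} with a superscript $\eps$. By \eqref{eq:regenergy}, $\X^\eps$ is bounded in $L^\infty_tH^2_s\cap H^1_tL^2_s$. By \eqref{eq:interp} and the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$, both $\X^\eps$ and $\bt^\eps$ converge uniformly on every $I\times[0,T]$. We may assume that $\bt^\eps_s$, $k^\eps$, $\V^\eps$, $\omega^\eps$ converge weakly in $L^2_tL^2_s$ and, by \eqref{eq:Zbound}, that $\Z^\eps$ converges weakly in $L^2_t\Ho_s$.

The identity $\Z_s=-A\V$ and the left-hand side of \eqref{eq:weakmoment} are linear in the weakly convergent quantities. The limit therefore satisfies the first two equations of \eqref{eq:balance}. Since $\Om$ is arbitrary at free ends, $\m\in\Ho$ for almost every $t$. Lemma \ref{lem:static} gives \eqref{eq:curve}, the boundary conditions, and $\alpha\omega=\eta k_s$. If $\eta=0$, then \eqref{eq:static} shows that the limit is an energy solution.

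For regular data, \eqref{eq:strong} also gives $\X\in H^1_tH^2_s$, $k\in H^1_tL^2_s$ and $D\in L^\infty_t$. Thus $(\X,k)\in L^\infty_t(H^4_s\times H^1_s)$ by \eqref{eq:static}. When $\eta>0$, it remains to pass to the limit in the twist equation. For every $t$ we have $\bb^\eps(t)\rightharpoonup\bb(t)$ in $L^2$, hence strongly in $(H^1)^*$. By dominated convergence, $\bb^\eps\to\bb$ in $L^2_t(H^1_s)^*$. Since $\V_s^\eps\rightharpoonup\bt_t$ in $L^2_tH^1_s$, the product $\V^\eps_s\cdot\bb^\eps$ converges to $\bt_t\cdot\bb$ in distributions. This proves \eqref{eq:twist}, which in turn gives $k\in L^2_tH^2_s$.

The initial values are preserved by weak convergence in $H^1_tL^2_s$. Finally, integrate \eqref{eq:smoothing} against a nonnegative function of $t$ and use weak lower semicontinuity to obtain the stated inequality.
\end{proof}

\subsection{Uniqueness and continuous dependence}

\begin{proposition}\label{prop:unique}
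Energy solutions $(\eta=0)$ and strong solutions $(\eta>0)$ are determined by their data. For $\eta=0$, the solution map is Lipschitz as stated in Theorem \ref{thm:curve}.
\end{proposition}

\begin{proof}
Consider two solutions on $[0,T]$, the second marked by a tilde. Write $\delta f=f-\wt f$ and $\W=\delta\X$, and set
\begin{gather*}
N^2=\norm\W^2+\norm{\W_{ss}}^2+\eta\norm{\delta k}^2\,,\qquad
G^2=\int A\W_t\cdot\W_t+\frac{\eta^2}\alpha\norm{\delta k_s}^2\,,\\
a=1+\norm{\X_t}+\norm{\wt\X_t}\,.
\end{gather*}
By \eqref{eq:energy}, $\int_0^Ta^2\,dt\le C(1+T)$. If $\eta>0$, we let $K$ depend on the $L^\infty_t(H^4_s\times H^1_s)$ norms of both solutions. If $\eta=0$, all twist terms are absent and $K$ depends only on $\gamma$ and the energies. In either case, the left-hand side of \eqref{eq:static} is at most $Ka$ for both solutions.

\textbf{1. Fixed time.} We have $\delta\Z_s=-A\W_t-(\delta A)\wt\X_t$. The identity in \eqref{eq:mean} gives $|\int P\,\delta\Z|\le KaN$. So $\norm{\delta\Z}_{H^1}\le K(G+aN)$ by Lemma \ref{lem:force}. Next, $\delta|\bt_s|^2=(\bt_s+\wt\bt_s)\cdot\W_{ss}$, so \eqref{eq:interp} and \eqref{eq:product} give
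\[
\norm{\delta|\bt_s|^2}_{H^1}+\norm\W_{H^3}\le\theta\norm\W_{H^4}+K_\theta\,aN\,.
\]
Also $\norm{|\wt\bt_s|^2}_{H^1}\le Ka$ and $\eta\norm{\delta(k\bb)}_{H^1}\le K(G+N+\norm\W_{H^3})$. Taking differences in \eqref{eq:tau} and in $\lambda=-\bt\cdot\Z-|\bt_s|^2$, and choosing $\theta$ small, we conclude that
\begin{equation}\label{eq:diffstatic}
\norm\W_{H^4}+\norm{\delta\lambda}_{H^1}\le K(G+aN)\,.
\end{equation}

\textbf{2. Relative energy.} Repeat the derivation of \eqref{eq:energy} for the differences. The leading coupling terms $\eta\int\W_t\cdot(\delta k\,\bb)_s$ and $\eta\int\delta k\,\W_{ts}\cdot\bb$ cancel, leaving
\[
\frac12\frac{dN^2}{dt}+G^2=\int\W_t\cdot\Big(\W-(\delta A)\wt\X_t+\big(\wt\lambda\W_s+\delta\lambda\,\bt+\eta\wt k\,\delta\bb\big)_s\Big)+\eta\int\delta k\,\wt\bt_t\cdot\delta\bb\,.
\]
The first three terms on the right are bounded by $KaNG$. For the fourth, apply \eqref{eq:nowork} to both solutions and then use \eqref{eq:diffstatic}:
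\[
\int\W_t\cdot(\delta\lambda\,\bt)_s=-\int\wt\X_t\cdot(\delta\lambda\,\W_s)_s\le KaN(G+aN)\,.
\]
The fifth is at most $KG\norm\W_{H^3}\le KGN^{1/2}(G+aN)^{1/2}$. The last is at most $K\eta\norm{\wt\X_t}_{H^2}N^2$. Young's inequality now gives
\[
\frac{dN^2}{dt}+G^2\le K\big(a^2+\eta\norm{\wt\X_t}_{H^2}\big)N^2\,.
\]
The coefficient is integrable on $[0,T]$. Gr\"onwall's inequality and \eqref{eq:diffstatic} bound $\sup_tN^2+\int_0^T\norm\W_{H^4}^2\,dt$ by a multiple of $N(0)^2$, which proves both claims.
\end{proof}

\section{Convergence to equilibrium}

Fix a global solution and let $E_\infty=\lim_{t\to\infty}E(t)$. For almost every $t_0$, the state at time $t_0$ is regular data. By uniqueness, Proposition \ref{prop:exist} applies from that time. Thus $D(t)\le C(E(t_0)-E_\infty)$ for almost every $t\in(t_0+\frac12,t_0+1)$. Disregarding a null set of times, we conclude from this and \eqref{eq:static} that
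\begin{equation}\label{eq:Dzero}
D(t)\to0\,,\qquad\norm\bt_{H^3}+\norm k_{H^1}+\norm\Z_{H^1}\le K\quad\text{for large }t\,.
\end{equation}

\subsection{The material frame}
A unit field $\e\perp\bt$ on $[0,1]$ has twist $k=\e_s\cdot(\bt\times\e)$ exactly when
\begin{equation}\label{eq:frame}
\e_s=(\bb+k\bt)\times\e\,.
\end{equation}
Any variation of the orthonormal pair $(\bt,\e)$ has the form $\dot\bt=\Om\times\bt$, $\dot\e=\Om\times\e$. Direct differentiation gives
\begin{equation}\label{eq:variation}
\dot k=\Om_s\cdot\bt\,,\qquad\dot E=\int\m\cdot\Om_s\,.
\end{equation}

If $\eta>0$, choose $\e$ at $t=0$ by solving \eqref{eq:frame}, and transport it by
\[
\e_t=\Om\times\e=-(\bt_t\cdot\e)\bt+\omega\,\bt\times\e\,,\qquad\Om=\bt\times\bt_t+\omega\bt\in L^2_tH^1_s\,.
\]
This defines the material frame $(\bt,\e,\bt\times\e)$. Since $\Om_s\cdot\bt=\omega_s+\bt_t\cdot\bb=k_t$, equation \eqref{eq:frame} holds for all time. On a closed loop $\e$ need not be periodic. However, $\Om$ is periodic, so the angle from $\e(0,t)$ to $\e(1,t)$ is constant.

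If $\eta=0$, let $\e$ be, at each time, any unit normal solution of \eqref{eq:frame} with $k=0$.

\subsection{The {\L}ojasiewicz inequality by shooting}
We use the classical gradient inequality \cite{Loj}: if $F$ is real analytic near $p_*\in\R^n$, then there are $\beta\in(0,\frac12]$ and $K$ such that $|F(p)-F(p_*)|^{1-\beta}\le K|\nabla F(p)|$ for $p$ near $p_*$.

\begin{proposition}\label{prop:loja}
There is $\beta\in(0,\frac12]$ such that $(E(t)-E_\infty)^{1-\beta}\le K\sqrt{D(t)}$ for large $t$.
\end{proposition}

\begin{proof}
\emph{Free ends.} Integrating \eqref{eq:balance} from $s=0$ gives $\norm\m_{L^\infty}\le\norm{\Z_s}+\alpha\norm\omega$. Since $|\m|^2=|\bt_s|^2+\eta^2k^2$, we get $E\le KD$. So $E$ decays exponentially, and $\beta=\frac12$ works.

\emph{Closed loop.} We cut the loop at $s=0$ and regard friction as a prescribed load.

\textbf{1. Shooting.} For $p\in\R^6$ and $\ell=(\bm f,g)\in L^2(0,1;\R^3\times\R)$, solve
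\begin{equation}\label{eq:shoot}
\begin{gathered}
\X_s=\bt\,,\qquad\bt_s=\m\times\bt\,,\qquad\e_s=\big(\m+(1-\eta)k\bt\big)\times\e\,,\\
\Z_s=\bm f\,,\qquad k_s=g\,,\qquad\m_s=\bt\times\Z+\eta g\bt
\end{gathered}
\end{equation}
on $[0,1]$, starting from
\[
\X=0\,,\quad\bt=\bm i_1\,,\quad\e=\bm i_2\,,\quad k=p_1\,,\quad\m=(\eta p_1,p_2,p_3)\,,\quad\Z=(p_4,p_5,p_6)\,,
\]
where $\bm i_1,\bm i_2$ are the first two coordinate vectors. The pair $(\bt,\e)$ stays orthonormal, and $\m\cdot\bt=\eta k$ is preserved. Hence $\m=\bb+\eta k\bt$ and \eqref{eq:frame} holds. Since $|\bt|=|\e|=1$, direct integration bounds the solution on all of $[0,1]$.

The system is polynomial, and its linearization is a linear ODE with $L^2$ coefficients. By the analytic implicit function theorem, the solution is an analytic $H^1$-valued function of $(p,\ell)$. By Gr\"onwall's inequality, its differential is bounded on bounded sets.

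\textbf{2. The action.} Regard $E$ as a function of $(p,\ell)$, and define the end position and end load
\[
\Xi=(\X,\ \bt,\ \eta\e)\big|_{s=1}\,,\qquad\Pi=(-\Z,\ \m\times\bt,\ k\,\bt\times\e)\big|_{s=1}\,.
\]
A variation of $(p,\ell)$ produces $\Om$ and $\dot\X$ vanishing at $s=0$, with $(\bt\times\Z)\cdot\Om=\Z\cdot\dot\X_s$. Integrating by parts twice in \eqref{eq:variation}, we obtain
\[
\dot E=\big(\m\cdot\Om-\Z\cdot\dot\X\big)\big|_{s=1}+\int\big(\bm f\cdot\dot\X-\eta g\,\bt\cdot\Om\big)\,.
\]
The boundary term equals $\Pi\cdot\dot\Xi$, because $\m\cdot\Om=(\m\times\bt)\cdot\dot\bt+\eta k(\bt\times\e)\cdot\dot\e$. For a constant $\Xi_*$, define
\[
S=E-\Pi\cdot(\Xi-\Xi_*)\,.
\]
The boundary term cancels in $dS$. Thus, on bounded sets,
\begin{equation}\label{eq:dS}
\norm{dS(p,\ell)}\le K\big(|\Xi(p,\ell)-\Xi_*|+\norm\ell\big)\,.
\end{equation}

\textbf{3. Removing the load.} By \eqref{eq:balance} and \eqref{eq:Dzero}, our rod at a large time $t$ is, after a rigid motion, the solution of \eqref{eq:shoot} for some $(p(t),\ell(t))$ with
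\[
|p(t)|\le K\,,\qquad\norm{\ell(t)}\le K\sqrt{D(t)}\,.
\]
Its end position does not depend on $t$: the curve is closed, and if $\eta>0$ the angle from $\e(0)$ to $\e(1)$ is constant. Call this position $\Xi_*$.

Along the segment from $(p(t),\ell(t))$ to $(p(t),0)$ we then have $|\Xi-\Xi_*|\le K\norm{\ell(t)}$, and so $\norm{dS}\le K\norm{\ell(t)}$ by \eqref{eq:dS}. The analytic function $F=S(\cdot,0)$ on $\R^6$ therefore satisfies
\begin{equation}\label{eq:reduction}
|E(t)-F(p(t))|\le KD(t)\,,\qquad|\nabla F(p(t))|\le K\sqrt{D(t)}\,.
\end{equation}
In particular, $F=E_\infty$ on the compact set of limit points of $p(t)$. Cover this set by finitely many neighborhoods on which the gradient inequality holds, and take the smallest $\beta$. For large $t$, \eqref{eq:reduction} gives
\[
E(t)-E_\infty\le KD(t)+KD(t)^{1/(2-2\beta)}\le KD(t)^{1/(2-2\beta)}\,.\qedhere
\]
\end{proof}

\subsection{Conclusion}

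\begin{proof}[Proof of Theorems \ref{thm:curve} and \ref{thm:rod}]
Well-posedness is contained in Propositions \ref{prop:exist} and \ref{prop:unique}.

\textbf{1. Convergence.} While $E>E_\infty$ and $t$ is large, Proposition \ref{prop:loja} gives
\[
-\frac d{dt}(E-E_\infty)^\beta=\beta(E-E_\infty)^{\beta-1}D\ge K^{-1}\sqrt D\,.
\]
If $E$ reaches $E_\infty$, then $D=0$ from that time on. In either case, $\int_0^\infty\sqrt D\,dt<\infty$.

Since $\norm{\X_t}\le C\sqrt D$, the curve converges in $L^2$. By \eqref{eq:Dzero} and interpolation, it converges in $H^3$. If $\eta>0$, one integration by parts in the formula for $\e_t$ gives $\norm{\e_t}_{H^{-1}(0,1)}\le K\sqrt D$. Also $\e$ is bounded in $H^2$ by \eqref{eq:frame}. So $\e$ converges in $H^1$, and hence $k$ converges in $L^2$. As $\norm{k_s}\to0$, the twist converges in $H^1$ to a constant.

Now $\int P\Z$ converges by \eqref{eq:mean}, and $\norm{\Z_s}\to0$. Lemma \ref{lem:force}, applied to $\Z(t)-\Z(t')$, shows that $\Z$ converges in $H^1$ to a constant. Then \eqref{eq:tau} gives convergence of $\X$ in $H^4$ and shows that the limit is an equilibrium. If $\eta>0$, \eqref{eq:frame} gives convergence of $\e$ in $H^2$. The null set of times that we disregarded is recovered by continuity in the weaker norms and weak lower semicontinuity.

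\textbf{2. Curvature of the limit.} For free ends $E_\infty=0$, so the limit is straight. For a closed equilibrium, $\Z$ is constant, so Lemma \ref{lem:force} and \eqref{eq:mean} give $|\Z|\le2(2+\sqrt\eta)E_\infty^2$. Dotting \eqref{eq:tau} with $\bt_s$ shows that $|\bt_s|^2-2\Z\cdot\bt$ is constant. It equals its mean, $\norm{\bt_s}^2$. Since $2\pi^2\le E_\infty\le E^{\rm in}$,
\[
|\bt_s|^2\le2E_\infty+4(2+\sqrt\eta)E_\infty^2\le(9+4\sqrt\eta)(E^{\rm in})^2\,.\qedhere
\]
\end{proof}

\section{Further regularity}

We finish by comparing our solutions with the class in \cite[Definition 5.1]{AO}.

\begin{proposition}\label{prop:reg}
A strong solution satisfies $\lambda\in L^2_tH^2_s$ and $\X\in L^2_tH^5_s$, and $\X\in L^2(t_0,T;H^6)$ for all $0<t_0<T$. One may take $t_0=0$ if $\eta=0$ or $k^{\rm in}\in H^2$. If $\eta>0$, $I=\T$ and $\X^{\rm in}_{ss}$ vanishes nowhere, one may take $t_0=0$ only if $k^{\rm in}\in H^2$.
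\end{proposition}

\begin{proof}
We have $\Z_s=-A\X_t\in L^2_tH^2_s$. So \eqref{eq:tau} and the formula for $\lambda$ give $\bt_{ss},\lambda\in L^2_tH^2_s$. The algebra $\mathcal A=L^\infty_tH^1_s\cap L^2_tH^3_s$ therefore contains $\bt$, $\bt_s$ and $\Z$. By \eqref{eq:tau} again, $\X\in L^2_tH^6_s$ if and only if $\eta k\bb\in\mathcal A$. This settles $\eta=0$.

For $\eta>0$, \eqref{eq:twist} is a heat equation with source $\bt_t\cdot\bb\in L^2_t\Ho_s$. If $k^{\rm in}\in H^2\cap\Ho$, the standard energy estimate gives $k\in\mathcal A$. The same applies from almost every $t_0>0$, since $k\in L^2_tH^2_s$.

Conversely, suppose that $k\bb\in\mathcal A$ and that $\X^{\rm in}_{ss}$ vanishes nowhere. Since $\X\in C_tH^3_s$, $|\bb|$ is bounded below for a short time. On that interval $k=(k\bb)\cdot\bb/|\bb|^2\in\mathcal A$, and \eqref{eq:twist} gives $k_t\in L^2_tH^1_s$. Thus $k\in C_tH^2_s$, and $k^{\rm in}\in H^2$.
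\end{proof}

\end{document}
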